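\documentclass[letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\spec}{spec}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Steklov isospectral conformal metrics]{A short proof of boundary
determination for Steklov isospectral conformal metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a compact Riemannian manifold of dimension $n\geq3$ whose boundary is
Anosov with simple length spectrum. Florentin proved that a conformal factor
which equals $1$ on the boundary and preserves the Steklov spectrum must equal
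$1$ there to infinite order. We give a short proof of this theorem in which all
normal derivatives are treated by the same argument. It uses the classical wave
trace formula, a length comparison between conformal metrics, and the leading
terms of a Riccati equation. It needs no injectivity theorem for the X-ray
transform, no Pestov identity, no smooth Liv\v sic theory, and no formula for
the full symbol of the Dirichlet-to-Neumann map. The corresponding theorem for
potentials follows in a few more lines.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Steklov inverse problem in a conformal class}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n$, with
nonempty boundary $N:=\partial M$, induced metric $h$ and outward unit normal
$\nu$. The \emph{Dirichlet-to-Neumann map} (DN map) $\Lambda_g$ sends a function
on $N$ to the normal derivative $\partial_\nu u|_N$ of its harmonic extension
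$u$. It is a classical pseudodifferential operator with principal symbol
$|\xi|_h$, self-adjoint on $L^2(N,dv_h)$. Its eigenvalues, repeated according to
multiplicity, form the \emph{Steklov spectrum} $\spec(\Lambda_g)$; see
\cite{GP} for a survey.

This spectrum does not determine $g$ in general \cite{GHW}. Positive results
become available when $h$ is \emph{Anosov}, meaning that its geodesic flow is an
Anosov flow, and has \emph{simple length spectrum}, meaning that geometrically
distinct primitive closed geodesics have distinct lengths. One can then follow
the strategy of Guillemin and Kazhdan \cite{GK}: read integrals over closed
geodesics from the singularities of the wave trace, and show that these
integrals determine the unknown function.

Florentin \cite{Flo} carried this out for conformal metrics $cg$, in two stages.
The first normal derivative of $c$ appears in the subprincipal symbol, and its
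integrals are known only modulo $2\pi$. It is recovered by the smooth Liv\v sic
theorem for circle-valued cocycles, followed by an argument of Paternain
\cite{Pat} based on the Gysin sequence and on tensor tomography. The higher
derivatives require a symbolic calculus for the operator
$e^{it(A+B)}e^{-itA}$, a second trace formula derived from it, the explicit
symbol formulas of Lee and Uhlmann \cite{LU} together with a change of normal
coordinates, and the theorem of Dairbekov and Sharafutdinov \cite{DS} that the
X-ray transform is injective on functions. In later work on magnetic potentials,
Dos Santos Ferreira and Florentin \cite{DF} replace the Gysin sequence by an
identity of Pestov type and keep the two-stage scheme.

\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of \cite{Flo}.

\begin{theorem}[Florentin]\label{main}
Suppose that $n\geq3$ and that $(N,h)$ is Anosov with simple length spectrum.
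Let $c\in C^\infty(M)$ be positive, with $c=1$ on $N$, and suppose that
\[
\spec(\Lambda_{cg})=\spec(\Lambda_g).
\]
Then $\partial_\nu^jc=0$ on $N$ for every $j\geq1$, and
$\Lambda_{cg}-\Lambda_g$ is a smoothing operator. If moreover $M$ is connected
and $c$ is real-analytic, then $c=1$ on $M$.
\end{theorem}

Assume that $c-1$ vanishes to order $k\geq1$ on $N$. Three steps show that it
vanishes to order $k+1$.
\begin{enumerate}
\item The operator $B=\Lambda_{cg}-\Lambda_g$ has principal symbol
$f|\xi|^{1-k}$, where $f$ is a nonzero constant times $\partial_\nu^kc|_N$
(\textbf{Lemma \ref{symbol}}). We subtract two Riccati equations and compare
orders.
\item The integral of $f$ over every closed geodesic lies in $2\pi\Z$
(\textbf{Proposition \ref{periods}}). We apply first-order perturbation theory
along the segment $\Lambda_g+sB$.
\item A function with this property is zero (\textbf{Proposition
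\ref{rigid}}). Reversing time shows that its integrals over all geodesic
segments are bounded. Comparing $h$ with $(1\pm\varepsilon f)^2h$ then shows
that it vanishes.
\end{enumerate}

The third step is the main simplification. Its two elementary lemmas replace all
the tomography, regularity theory and algebraic topology mentioned above. The
length comparison is adapted from Katok's proof of marked length spectrum
rigidity in a conformal class \cite{Kat}, in the form with inequalities used by
Croke and Dairbekov \cite{CD}. The statement of Proposition \ref{rigid} is known
\cite{Flo,DF}. The overall strategy, including the use of the subprincipal
symbol and of the circle-valued Liv\v sic theorem, is that of \cite{Flo}, but no
result of \cite{Flo} or \cite{DF} is used.

The same steps reprove the theorem of \cite{Flo} on potentials. For a real
$q\in C^\infty(M)$ such that $0$ is not a Dirichlet eigenvalue of $-\Delta_g+q$,
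let $\Lambda_{g,q}$ be the DN map of this operator.

\begin{theorem}[Florentin]\label{potential}
Let $(M,g)$ be as in Theorem \ref{main}. If
$\spec(\Lambda_{g,q_0})=\spec(\Lambda_{g,q_1})$, then $q_1-q_0$ vanishes to
infinite order on $N$ and $\Lambda_{g,q_1}-\Lambda_{g,q_0}$ is smoothing. If
moreover $M$ is connected and both potentials are real-analytic, they are equal.
\end{theorem}

\begin{remark}
The boundary may be disconnected or non-orientable. Our definition of simple
length spectrum puts no condition on iterated geodesics, so it covers the
stricter definition in which they are included.
\end{remark}

\subsection{Plan of the paper}

Section \ref{prelim} states the classical results on which we rely. Section
\ref{geom} contains the third step. Section \ref{boundary} contains the first
two steps and the proof of Theorem \ref{main}. Theorem \ref{potential} is proved
in Section \ref{further}.

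\subsection*{Notations}
We put $d:=\dim N=n-1\geq2$. The geodesic flow $\varphi_t$ acts on the unit
tangent bundle $SN$, which we identify with $S^*N$. Integrals along geodesics
are taken with respect to $h$-arclength. Closed geodesics are oriented and may
be iterated, and $\ell$ denotes $h$-length.

We write $\Psi^\mu$ for the classical pseudodifferential operators of order at
most $\mu$ on $N$, and $\sigma_B$ for the symbol of degree $\mu$ of
$B\in\Psi^\mu$, which may be zero. Subprincipal symbols are defined by
identifying functions with half-densities through $|dv_h|^{1/2}$. The sign
$\equiv$ means equality modulo a smoothing operator, or modulo a smooth family
of such operators.

\section{Preliminaries}\label{prelim}

\subsection{Anosov metrics and the Liv\v sic theorem}

Let $(N,h)$ be a closed Anosov manifold. We use the following standard facts.
\begin{itemize}
\item[(A1)] Every metric sufficiently $C^\infty$-close to $h$ is Anosov, and
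$\varphi_t$ is transitive on each component of $SN$ \cite{An}.
\item[(A2)] An Anosov metric has no conjugate points \cite{Kl}. Hence each of
its geodesic segments minimizes length in its homotopy class with fixed
endpoints.
\item[(A3)] The linearized Poincar\'e map $\mathcal P_\gamma$ of a closed
geodesic is hyperbolic. Hence $\det(I-\mathcal P_\gamma)\neq0$, and only
finitely many closed geodesics have length below a given bound.
\end{itemize}
We need only the continuous version of the Liv\v sic theorem, applied on each
component of $SN$.

\begin{theorem}[{Liv\v sic \cite{Liv}; see also \cite[Theorem 2.2]{Pat}}]
\label{livsic}
Let $f\in C^\infty(SN,\R)$ have integral in $2\pi\Z$ over every closed orbit.
Then there is a continuous map $u:SN\to\mathbb S^1\subset\mathbb C$ such that
\[
u(\varphi_tv)=\exp\Big(i\int_0^tf(\varphi_sv)\,ds\Big)\,u(v),
\qquad v\in SN,\ t\in\R .
\]
\end{theorem}

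\subsection{The wave trace formula}

Let $\gamma$ be a closed geodesic with primitive length $\ell^\sharp(\gamma)$
and Morse index $m_\gamma$. Put
\[
w_\gamma:=\frac{\ell^\sharp(\gamma)}{\ell(\gamma)}\,
\frac{i^{-m_\gamma}}{|\det(I-\mathcal P_\gamma)|^{1/2}} .
\]
We use only that $w_\gamma\neq0$ and that $w_{\bar\gamma}=w_\gamma$ for the
reversed geodesic $\bar\gamma$. The latter holds because reversal preserves the
index and replaces the symplectic map $\mathcal P_\gamma$ by a conjugate of its
inverse.

Given the length $T$ of a closed geodesic, choose
$\chi\in C_c^\infty((0,\infty))$ with $\chi(T)=1$ and with no other such length
in its support. Define the Schwartz functions
\begin{equation}\label{G}
G_\lambda(z):=\int_\R e^{it(\lambda-z)}\chi(t)\,dt .
\end{equation}

\begin{theorem}[Duistermaat--Guillemin \cite{DG}]\label{trace}
Let $P_0,P_1\in\Psi^1$ be self-adjoint with principal symbol $|\xi|_h$, put
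$P_s:=(1-s)P_0+sP_1$, and let $B\in\Psi^\mu$. As $\lambda\to+\infty$, uniformly
for $s\in[0,1]$,
\begin{equation}\label{DG}
\Tr\big(BG_\lambda(P_s)\big)=\lambda^\mu e^{i\lambda T}
\sum_{\ell(\gamma)=T}w_\gamma\,e^{-i\int_\gamma\sub(P_s)}\int_\gamma\sigma_B
+O(\lambda^{\mu-1}).
\end{equation}
\end{theorem}

For $B=I$ and fixed $s$, this is \cite[Theorem 4.5]{DG} after a Fourier
transform. Inserting an observable $B$ is standard (see \cite{CRR} for the
semiclassical version). We recall why the same proof gives \eqref{DG}.

\begin{proof}
By \cite[Theorem 1.1]{DG}, for $t\in\operatorname{supp}\chi$ the kernel of
$e^{-itP_s}$ is a smooth remainder plus finitely many integrals
$\int e^{i\Phi(t,x,y,\theta)}a_s(t,x,y,\theta)\,d\theta$. The homogeneous phases
$\Phi$ parametrize the graph of the geodesic flow, so they can be chosen
independent of $s$. The classical amplitudes $a_s$ solve linear transport
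equations with coefficients smooth in $s$, and the remainder is given by
Duhamel's formula. Both therefore obey estimates uniform in $s$. Applying $B$
multiplies the leading term of $a_s$ by $\sigma_B(x,\partial_x\Phi)$.

Now put $y=x$, multiply by $e^{i\lambda t}\chi(t)$, integrate in $(t,x)$, and
replace $\theta$ by $\lambda\theta$. The phase becomes
$\lambda(t+\Phi(t,x,x,\theta))$. Its critical points correspond to $t=T$ and to
the fixed points of $\varphi_T$ in $S^*N$, and it is transversally nondegenerate
by (A3). Stationary phase gives, uniformly in $s$,
\[
\Tr\big(BG_\lambda(P_s)\big)=\lambda^\mu e^{i\lambda T}\sum_{\ell(\gamma)=T}
\int_\gamma\sigma_B\,d\kappa_{\gamma,s}+O(\lambda^{\mu-1}),
\]
with densities $d\kappa_{\gamma,s}$ that do not depend on $B$. They are thus the
densities computed for $B=I$ in \cite[Sections 4--6]{DG}, namely
$w_\gamma e^{-i\int_\gamma\sub(P_s)}\,dt$ for $t\in[0,T]$.
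\end{proof}

\subsection{The Riccati equation for the DN map}

Let $r$ be the $g$-distance to $N$, and let a prime denote $\partial_r$. In a
collar of $N$ we have $g=dr^2+h_r$ and
$\Delta_g=\partial_r^2+H\partial_r+\Delta_{h_r}$, for a smooth function $H$.
Moreover $\partial_\nu=-\partial_r$. For real $\psi,q\in C^\infty(M)$, consider
\[
L:=\Delta_g+\langle\nabla\psi,\nabla\,\cdot\,\rangle_g-q
=\partial_r^2+(H+\psi')\partial_r+\Delta_{h_r}+Y-q ,
\]
where $Y$ is the tangential vector field $\nabla^{h_r}\psi$. Assume that the
Dirichlet problem for $L$ is uniquely solvable, and let $\Lambda$ be its DN map.

\begin{theorem}[{\cite[Section 1]{LU}, \cite[Chapter III]{Tr}}]\label{factor}
There is a smooth family $A(r)\in\Psi^1$, with principal symbol $|\xi|_{h_r}$,
such that $A(0)\equiv\Lambda$ and
\begin{equation}\label{riccati}
A'\equiv A^2-(H+\psi')A+\Delta_{h_r}+Y-q .
\end{equation}
\end{theorem}

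Equation \eqref{riccati} is the usual factorization
$L\equiv(\partial_r+H+\psi'-A)(\partial_r+A)$. The construction in \cite{LU} is
written for $\psi=q=0$ and is unaffected by lower-order terms; see also
\cite[Section 8]{DKSU} for potentials and \cite{BK} for weights. We use only the
existence of $A$.

\section{Functions whose periods lie in \texorpdfstring{$2\pi\Z$}{2 pi Z}}
\label{geom}

Throughout this section $(N,h)$ is a closed Anosov manifold of dimension
$d\geq2$, and $f\in C^\infty(N,\R)$.

\begin{proposition}\label{rigid}
If $\int_\gamma f\in2\pi\Z$ for every closed geodesic $\gamma$, then $f=0$.
\end{proposition}

The proposition is the conjunction of the next two lemmas.

\begin{lemma}\label{bounded}
If $\int_\gamma f\in2\pi\Z$ for every closed geodesic $\gamma$, then there is a
constant $C$ such that $|\int_\alpha f|\leq C$ for every geodesic segment
$\alpha$.
\end{lemma}

\begin{proof}
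View $f$ as a function on $SN$, and take $u$ from Theorem \ref{livsic}. Let
$\alpha:[0,T]\to N$ be a unit speed geodesic. Since $d\geq2$, there is a
parallel unit normal field $e(t)$ along $\alpha$. The rectangle
$[0,T]\times[0,\pi]$ is simply connected, so on it we can write
\[
u\big(\cos\theta\,\dot\alpha(t)+\sin\theta\,e(t)\big)=e^{i\vartheta(t,\theta)}
\]
with $\vartheta$ real and continuous. The side $\theta=0$ is an orbit of the
flow run forwards. The side $\theta=\pi$ is an orbit run backwards, over the
same points of $N$. As $f$ depends only on the base point,
\[
\vartheta(T,0)-\vartheta(0,0)=\int_\alpha f,
\qquad
\vartheta(T,\pi)-\vartheta(0,\pi)=-\int_\alpha f .
\]
Subtracting these identities gives
\[
2\int_\alpha f=\big[\vartheta(T,0)-\vartheta(T,\pi)\big]
-\big[\vartheta(0,0)-\vartheta(0,\pi)\big].
\]
Each bracket is the change in the argument of $u$ along half a great circle in a
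fibre of $SN$. By uniform continuity, there is an integer $K$ such that
$|u(v)-u(v')|<1$ whenever $v,v'$ lie in the same fibre at an angle at most
$\pi/K$. Each bracket therefore has absolute value at most $K\pi/2$, and we may
take $C=K\pi/2$.
\end{proof}

\begin{lemma}\label{katok}
If $|\int_\alpha f|\leq C$ for every geodesic segment $\alpha$, then $f=0$.
\end{lemma}

\begin{proof}
Put $\rho:=1+\varepsilon f$. By (A1), for small $\varepsilon$ of either sign,
$\rho>0$ and the metric $h_\varepsilon:=\rho^2h$ is Anosov. Denote its length
functional by $\ell_\varepsilon$.

Let $\beta:[0,T]\to N$ be a unit speed geodesic of $h_\varepsilon$. Let $\alpha$
be an $h$-shortest path homotopic to $\beta$ with fixed endpoints; it is a
geodesic of $h$. By (A2), $\beta$ is $h_\varepsilon$-shortest in the same class.
Hence
\[
T\leq\ell_\varepsilon(\alpha)=\ell(\alpha)+\varepsilon\int_\alpha f
\leq\ell(\beta)+C|\varepsilon|
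=\int_0^T\frac{dt}{\rho(\beta(t))}+C|\varepsilon| .
\]
Average this inequality over $\dot\beta(0)$ with respect to the Liouville
probability measure of $h_\varepsilon$. That measure is invariant under the
geodesic flow of $h_\varepsilon$, and it projects to a constant multiple of
$\rho^d\,dv_h$. Dividing by $T$ and letting $T\to\infty$, we get
$\int_N\rho^d\,dv_h\leq\int_N\rho^{d-1}\,dv_h$, that is,
\[
\int_N\varepsilon f\,(1+\varepsilon f)^{d-1}\,dv_h\leq0 .
\]
Fix a small $\varepsilon>0$ and add the inequalities for $\varepsilon$ and
$-\varepsilon$:
\[
\int_N\varepsilon f\,\big[(1+\varepsilon f)^{d-1}-(1-\varepsilon f)^{d-1}\big]
\,dv_h\leq0 .
\]
Since $d\geq2$, the integrand is positive wherever $f\neq0$. Thus $f=0$.
\end{proof}

\section{Determination of the jet of the conformal factor}\label{boundary}

Since $c=1$ on $N$, the metrics $g$ and $cg$ have the same boundary metric and
the same unit normal. Their DN maps are therefore self-adjoint on the same space
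$L^2(N,dv_h)$ and have the same principal symbol. Both commute with complex
conjugation. We first find the leading term of their difference.

\begin{lemma}\label{symbol}
Suppose that $c-1=O(r^k)$ with $k\geq1$. Then $B:=\Lambda_{cg}-\Lambda_g$
belongs to $\Psi^{1-k}$, and
\[
\sigma_B=f\,|\xi|_h^{1-k},\qquad
f:=\frac{n-2}{2^{k+1}}\,\partial_r^kc|_{N}.
\]
\end{lemma}

\begin{proof}
We have $c\,\Delta_{cg}=\Delta_g+\langle\nabla\psi,\nabla\,\cdot\,\rangle_g$ with
$\psi:=\frac{n-2}{2}\log c=O(r^k)$. Let $A_1$ and $A_0$ be the families given by
Theorem \ref{factor} for this operator and for $\Delta_g$. They have the same
principal symbol for every $r$. Hence $E:=A_1-A_0$ is a smooth family in
$\Psi^0$, and so
\[
E_j:=\partial_r^jE(0)\in\Psi^0\quad\text{for all }j\geq0,\qquad E_0\equiv B .
\]
Subtracting the two equations \eqref{riccati} gives
\begin{equation}\label{diff}
E'\equiv A_1E+EA_0-HE-\psi'A_1+Y .
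\end{equation}

Let $\mu$ be the least integer $\geq1-k$ such that $B\in\Psi^\mu$, and let $b$ be
the symbol of degree $\mu$ of $B$. Differentiate \eqref{diff} $j$ times at
$r=0$, for $j=0,\dots,k-1$. The first three terms on the right give
$A_1(0)E_j+E_jA_0(0)-HE_j$, plus products of the $E_i$, $i<j$, with operators of
order at most $1$. Since $\psi'=O(r^{k-1})$ and $Y=O(r^k)$, the last two terms
give zero for $j<k-1$, and $-(\partial_r^k\psi)A_1(0)$ for $j=k-1$.

By induction, each $E_j$ with $j\leq k-1$ lies in $\Psi^{\mu+j}$ and has symbol
$(2|\xi|_h)^jb$. The final differentiation gives
\begin{equation}\label{last}
E_k+(\partial_r^k\psi)A_1(0)\in\Psi^{\mu+k},
\quad\text{with symbol }(2|\xi|_h)^kb .
\end{equation}
But $E_k\in\Psi^0$, so the operator in \eqref{last} lies in $\Psi^1$, with symbol
$(\partial_r^k\psi)|\xi|_h$. If $\mu>1-k$, this forces $b=0$, contrary to the
choice of $\mu$. Hence $\mu=1-k$ and
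$(2|\xi|_h)^kb=(\partial_r^k\psi)|\xi|_h$. Finally,
$\partial_r^k\psi=\frac{n-2}2\partial_r^kc$ on $N$.
\end{proof}

Next we extract the periods of $f$ from the spectrum.

\begin{proposition}\label{periods}
Let $(N,h)$ be Anosov with simple length spectrum. Let $P_0,P_1\in\Psi^1$ be
self-adjoint operators with principal symbol $|\xi|_h$ which commute with complex
conjugation and have the same spectrum. Suppose that $B:=P_1-P_0\in\Psi^{1-k}$
for an integer $k\geq1$, and that $\sigma_B=f|\xi|_h^{1-k}$ with
$f\in C^\infty(N,\R)$. Then $\int_\gamma f\in2\pi\Z$ for every closed geodesic
$\gamma$.
\end{proposition}

\begin{proof}
Put $P_s:=P_0+sB$. By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, the
eigenvalues $\lambda_j(s)$ of $P_s$ and an orthonormal basis of eigenfunctions
$e_j(s)$ can be chosen analytic in $s$, and
$\dot\lambda_j=\langle Be_j,e_j\rangle$.

Fix the length $T$ of a closed geodesic, and define $G_\lambda$ by \eqref{G}.
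Since $0\notin\operatorname{supp}\chi$, the function $G_\lambda$ has a primitive
$F_\lambda$ in the Schwartz class. We may differentiate
$\sum_jF_\lambda(\lambda_j(s))$ term by term, by Weyl's law and the bound
$|\dot\lambda_j|\leq\|B\|$. Isospectrality then gives
\[
0=\Tr F_\lambda(P_1)-\Tr F_\lambda(P_0)
=\int_0^1\Tr\big(BG_\lambda(P_s)\big)\,ds .
\]
Insert \eqref{DG}, divide by $\lambda^{1-k}e^{i\lambda T}$, and let
$\lambda\to\infty$. The subprincipal symbol of $P_s$ is $\sub(P_0)+sf$ if $k=1$,
and $\sub(P_0)$ if $k\geq2$. Carrying out the integration in $s$, we obtain
\begin{equation}\label{sum}
\sum_{\ell(\gamma)=T}w_\gamma\,e^{-i\int_\gamma\sub(P_0)}J_\gamma=0,
\qquad
J_\gamma:=
\begin{cases}
i\big(e^{-i\int_\gamma f}-1\big),&k=1,\\[2pt]
\int_\gamma f,&k\geq2.
\end{cases}
\end{equation}
It suffices to show that every $J_\gamma$ vanishes.

A geodesic and its reverse always have the same length, so we must check that
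their contributions do not cancel. The function $\sub(P_0)$ is real, because
$P_0$ is self-adjoint. It satisfies
$\sub(P_0)(x,-\xi)=\overline{\sub(P_0)(x,\xi)}$, because $P_0$ commutes with
conjugation. It is therefore even in $\xi$, and $\gamma$ and $\bar\gamma$
contribute equal terms to \eqref{sum}.

Suppose that $\gamma$ is a shortest closed geodesic with $J_\gamma\neq0$, and
take $T=\ell(\gamma)$. The vanishing of $J$ passes from a geodesic to its
iterates, so every non-primitive geodesic of length $T$ has $J=0$. In particular
$\gamma$ is primitive. By simplicity of the length spectrum, \eqref{sum} reduces
to $2w_\gamma e^{-i\int_\gamma\sub(P_0)}J_\gamma=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By hypothesis $c-1=O(r)$. Suppose that $c-1=O(r^k)$ for some $k\geq1$. Lemma
\ref{symbol} and Proposition \ref{periods}, applied to $P_0=\Lambda_g$ and
$P_1=\Lambda_{cg}$, show that $f=2^{-k-1}(n-2)\,\partial_r^kc|_N$ has all its
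periods in $2\pi\Z$. By Proposition \ref{rigid}, $f=0$. Since $n\neq2$, this
means that $c-1=O(r^{k+1})$.

By induction, $c-1$ vanishes to infinite order on $N$. Lemma \ref{symbol} now
places $\Lambda_{cg}-\Lambda_g$ in $\Psi^{1-k}$ for every $k$, so this operator
is smoothing. If $c$ is real-analytic, then $c=1$ near $N$, and hence on all of
$M$ when $M$ is connected.
\end{proof}

\section{Potentials and further remarks}\label{further}

Only the first step changes for Schr\"odinger operators.

\begin{proof}[Proof of Theorem \ref{potential}]
Put $p:=q_1-q_0$ and $B:=\Lambda_{g,q_1}-\Lambda_{g,q_0}$. Let $A_0$ and $A_1$ be
given by Theorem \ref{factor} for $\Delta_g-q_0$ and $\Delta_g-q_1$. In place of
\eqref{diff}, the family $E:=A_1-A_0\in\Psi^0$ satisfies
\[
E'\equiv A_1E+EA_0-HE-p .
\]
The terms of order $1$ show that $E(r)\in\Psi^{-1}$ for every $r$. Thus all the
operators $E_j:=\partial_r^jE(0)$ lie in $\Psi^{-1}$.

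Suppose that $p=O(r^{k-1})$, which is trivially true for $k=1$. Let $\mu$ be the
least integer $\geq-k$ such that $B\in\Psi^\mu$, and let $b$ be the symbol of
degree $\mu$ of $B$. Differentiating as in Lemma \ref{symbol}, we find that
$E_k+\partial_r^{k-1}p|_N$ lies in $\Psi^{\mu+k}$ and has symbol
$(2|\xi|_h)^kb$. This operator also lies in $\Psi^0$, with symbol
$\partial_r^{k-1}p|_N$. Hence
\[
\mu=-k,\qquad b=(2|\xi|_h)^{-k}\,\partial_r^{k-1}p|_N .
\]
Propositions \ref{periods} and \ref{rigid} give $p=O(r^k)$, and we conclude as
for Theorem \ref{main}.
\end{proof}

\begin{remark}
Proposition \ref{rigid} contains the theorem of \cite{DS} that a smooth function
on a closed Anosov manifold vanishes if all its integrals over closed geodesics
vanish. Section \ref{geom} is thus also a short proof of that theorem. It does
not extend as it stands to tensors, since Lemma \ref{katok} uses that
$(1+\varepsilon f)^2h$ is conformal to $h$.
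\end{remark}

\begin{remark}
The paper \cite{Flo} also shows that $c_s|_N=1$ holds automatically along an
isospectral deformation $c_sg$ of $g$ which is analytic in $s$. That is a
separate statement about the length spectrum, and we have not reproved it.
\end{remark}

\end{document}
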